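\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\im}{Im}

\title{The optimal exponent in P\'olya's theorem\\ for Hankel transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} For every order $\nu>-1$ we determine the least exponent $\gamma$ such that the finite Hankel transform of $f\ge0$ has only real zeros whenever $t^{-\gamma}f(t)$ is increasing. For $|\nu|>1/2$ it is the root of a single equation, and it grows like $\nu^{2/3}$, whereas the known sufficient exponent is $3|\nu|-3/2$. For $\nu\ge-1/2$ and every smaller exponent we find the largest possible number of non-real zeros. We also obtain the exact range of the underlying partial fraction expansions and a sufficient condition which does not depend on $\nu$.

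\medskip

{\bf Keywords.} Bessel functions, Hankel transforms, Laguerre-P\'olya class, partial fraction expansions.

\section{Introduction}

This paper is concerned with how fast a function on the unit interval must increase for its Hankel transform to have only real zeros. In the notation of Cho, Chung and Park \cite{CCP}, the transform is the even entire function
\begin{equation}\label{H}
\bH_\nu(f)(z)=\int_0^1 t^{\nu+1/2}f(t)\bJ_\nu(zt)\,dt,\qquad
\bJ_\nu(z)=\Gamma(\nu+1)\Big(\frac z2\Big)^{-\nu}J_\nu(z),
\end{equation}
where $\nu>-1$. We write $j_{\nu,m}$, or simply $j_m$, for the $m$th positive zero of $J_\nu$ and put $j_0=0$. We say that $\bH_\nu(f)$ has the \emph{interlacing property} if its zeros are real and simple and the positive ones consist of exactly one point of each interval $(j_m,j_{m+1})$, $m\ge1$.

For $\gamma\in\R$, let $\cM_\gamma$ be the class of functions $f\ge0$ on $(0,1)$ such that
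$$t^{-\gamma}f(t)\ \text{ is increasing}\quad\text{and}\quad 0<\int_0^1t^{\nu+1/2}f(t)\,dt<\infty.$$
Monotonicity is meant in the wide sense, functions which agree almost everywhere are identified, and zeros are counted with multiplicity. The class $\cM_\gamma$ becomes larger as $\gamma$ decreases.

For $\nu=\pm1/2$, where \eqref{H} is essentially a sine or cosine transform, the theorem of Hurwitz and P\'olya \cite{P} gives the interlacing property for all $f\in\cM_0$ apart from certain step functions. By means of partial fractions and Sturm's comparison theorem, Cho, Chung and Park \cite[Theorem 6.1]{CCP} extended this to all orders, for positive $f\in\cM_\gamma$ with
\begin{equation}\label{old}
\gamma=\max\big(0,\ 3|\nu|-3/2\big),
\end{equation}
and they pointed out that their conditions are not optimal. The subject has since been pursued for $q$-Hankel transforms \cite{AE} and for ${}_1F_2$ functions \cite{CCP2}, but we know of no improvement of \eqref{old}.

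Our aim is to find the best exponent. Put $\gamma^*(\nu)=0$ for $|\nu|\le1/2$, and otherwise let $\gamma^*(\nu)$ be the unique positive root of
\begin{equation}\label{star}
\begin{aligned}
\int_0^{j_2}t^{\gamma+1/2}J_\nu(t)\,dt&=0\qquad(\nu>1/2),\\
\int_{j_1}^{j_3}t^{\gamma+1/2}J_\nu(t)\,dt&=0\qquad(-1<\nu<-1/2).
\end{aligned}
\end{equation}
The main result, Theorem \ref{main}, states that
\begin{quote}
\emph{$\bH_\nu(f)$ has only real zeros for every $f\in\cM_\gamma$ if and only if $\gamma\ge\gamma^*(\nu)$,}
\end{quote}
and that the interlacing property then holds, with explicit exceptions when $\gamma=\gamma^*(\nu)$. For $|\nu|>1/2$ we shall see that
$$\gamma^*(\nu)<\min\Big(\sqrt{\nu^2+2}-\frac32,\ \ \frac35|\nu|^{2/3}+\frac52\Big),$$
so that \eqref{old} is lowered for every such order, and that $\nu^{-2/3}\gamma^*(\nu)$ has a positive limit as $\nu\to\infty$.

We also describe what happens below the threshold. For $\nu>1/2$ there are exponents $\gamma^*=\gamma_1>\gamma_2>\cdots\to0$ such that the largest number of non-real zeros over $\cM_\gamma$ is exactly $4n$ when $\gamma_{n+1}\le\gamma<\gamma_n$, and is infinite when $\gamma\le0$. For $\nu<-1/2$ we prove the same upper bound but do not claim that it is attained when $n\ge2$. Finally, although no power of $t$ serves for all orders at once, a weight of the form $t^\beta(1-t^2)^{-3/4}$ does.

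The proofs depend on the areas of the arches of $t^{\gamma+1/2}J_\nu(t)$. Following Lorch and Szego \cite{LS} (see also \cite{LMS}), we study them through the phase of Bessel functions and Nicholson's integral. The exponent \eqref{old}, which comes from a substitution of Makai \cite{Ma2}, makes the amplitude in the phase variable monotone. For smaller exponents the amplitude is not monotone, and the new point is that its derivative becomes monotone after multiplication by a suitable exponential. In the complementary range $-1<\nu\le1/2$, the first equation in \eqref{star} is known from the Askey-Szeg\H o positivity problem \cite{AS}, \cite{CY}, \cite{CCY}, \cite{Ma1}.

The plan of the paper is the following. In section 2 we find the exact range of the partial fraction expansions and use them to count zeros. Sections 3 and 4 treat the modulus of Bessel functions and the areas of arches. The main theorem and the count of non-real zeros are in section 5. In section 6 we estimate $\gamma^*(\nu)$, and in section 7 we give the condition independent of $\nu$.

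\section{Partial fraction expansions}

The case $q=1$, $\mu<\nu+2$ of the next theorem, for integrable $f$, is \cite[Theorem 2.1]{CCP}. The case $q=0$, $\mu=\nu$ goes back to the sampling series of Higgins \cite{Hi}.

\begin{theorem}\label{pf}
Let $\mu,\nu>-1$ and let $q\ge0$ be an integer.
\begin{itemize}
\item[\rm(i)] Suppose that $\mu\le\nu+2q$ and $\int_0^1t^\kappa|f(t)|\,dt<\infty$, where $\kappa=\min(\nu+1/2,\,\nu+2q-\mu)$. Put $F=\bH_\nu(f)$ and let $\Pi$ be the sum of the terms of degree less than $2q$ in the Taylor series of $F/\bJ_\mu$. Then, locally uniformly away from the poles,
\begin{equation}\label{PF}
\frac{F(z)}{\bJ_\mu(z)}=\Pi(z)+\sum_{m=1}^\infty\Big(\frac z{j_{\mu,m}}\Big)^{2q}
\frac{2j_{\mu,m}F(j_{\mu,m})}{\bJ_\mu'(j_{\mu,m})\,(z^2-j_{\mu,m}^2)}.
\end{equation}
\item[\rm(ii)] If $\mu>\nu+2q$, there is an integrable $f$ supported in $[1/2,1]$ for which the series converges at no point $z\ne0$.
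\end{itemize}
\end{theorem}

\begin{proof}
Hankel's asymptotic formula \cite[\S7.21]{Wa} gives
\begin{equation}\label{bd}
|\bJ_\nu(w)|\le C(1+|w|)^{-\nu-1/2}e^{|\im w|},\qquad
|\bJ_\mu(w)|\ge c\,|w|^{-\mu-1/2}e^{|\im w|}.
\end{equation}
The first bound holds for all $w$. The second holds when $|w|$ is large and differs by at least $1$ from each number $(m+\mu/2-1/4)\pi=j_{\mu,m}+O(1/m)$.

(i) Let $X=(n+\mu/2+1/4)\pi$ with $n$ large. By the residue theorem, the error made by stopping \eqref{PF} at $m=n$ is
$$\frac1{2\pi i}\int_{|w|=X}\frac{z^{2q}F(w)\,dw}{w^{2q}\bJ_\mu(w)(w-z)}.$$
For $|w|=X$ and $0<t<1$, \eqref{bd} yields
$$\frac{t^{\nu+1/2}|\bJ_\nu(wt)|}{|w^{2q}\bJ_\mu(w)|}\le
C X^{\mu-\nu-2q}\Big(\frac{Xt}{1+Xt}\Big)^{\nu+1/2}e^{-(1-t)|\im w|}
\le C't^\kappa e^{-(1-t)|\im w|}.$$
Here the power of the fraction was bounded by $(Xt)^\kappa$ if $\nu\ge-1/2$ and by $(t/2)^{\nu+1/2}$ otherwise. For bounded $z$ the error is thus at most a constant times
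$\int_0^{2\pi}\!\int_0^1t^\kappa|f(t)|e^{-(1-t)X|\sin\varphi|}\,dt\,d\varphi$,
which tends to zero by dominated convergence.

(ii) Put $\epsilon=\mu-\nu-2q>0$ and $b_m(f)=F(j_{\mu,m})/[j_{\mu,m}^{2q+1}\bJ_\mu'(j_{\mu,m})]$. Since the sequence $1-z^2/j_{\mu,m}^2$ has bounded variation, convergence of \eqref{PF} at some $z\ne0$ implies that of $\sum b_m(f)$. Write $\sum_{n<m\le2n}b_m(f)=\int_{1/2}^1f(t)k_n(t)\,dt$ with $k_n$ continuous. For fixed $a>0$, Hankel's formula turns $k_n$ into a Riemann sum and gives
$$k_n\Big(1-\frac a{\pi n}\Big)=Cn^\epsilon\bigg[\int_1^2y^{\epsilon-1}\sin\Big(\frac{(\mu-\nu)\pi}2-ay\Big)dy+o(1)\bigg],\qquad C\ne0.$$
The integral and its derivative in $a$ do not both vanish at $a=0$, so the integral is non-zero for some $a>0$. Hence $\|k_n\|_\infty\to\infty$, and the uniform boundedness principle provides $f$.
\end{proof}

We apply \eqref{PF} through the following counting version of the argument of Hurwitz and P\'olya. From now on we write
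$$\sigma_m(f)=(-1)^{m+1}\bH_\nu(f)(j_m).$$

\begin{lemma}\label{count}
Let $f\in\cM_0$. If $\sigma_m(f)\ge0$ for all $m\ge N$, then $\bH_\nu(f)$ has at most $2N-2$ zeros in $\Omega_N=\C\setminus\{x\in\R:|x|\ge j_N\}$. If $\sigma_m(f)>0$ for all $m\ge1$, then $\bH_\nu(f)$ has the interlacing property.
\end{lemma}

\begin{proof}
As $f$ is bounded near $0$, \eqref{PF} applies with $q=0$, $\mu=\nu$. With the maximum principle it shows that $\bH_\nu(f)$ is the locally uniform limit on $\C$ of
$$F_K(z)=\bJ_\nu(z)\sum_{m=1}^K\frac{c_m+1/K}{j_m^2-z^2},$$
where $c_m$ is a positive multiple of $\sigma_m(f)$. Now $F_K$ is the product of $\prod_{m>K}(1-z^2/j_m^2)$ and an even polynomial of degree at most $2K-2$. For $N\le m<K$ the sum runs from $-\infty$ to $+\infty$ on $(j_m,j_{m+1})$, so the polynomial has at least $2(K-N)$ zeros outside $\Omega_N$. Hurwitz's theorem gives the first assertion. If all $\sigma_m(f)>0$, the sign changes already account for $2N-2$ zeros in $\Omega_N$ for every $N$, and the second assertion follows.
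\end{proof}

\section{The modulus of Bessel functions}

Put $\alpha=|\nu|$, $M_\alpha^2=J_\alpha^2+Y_\alpha^2$ and $P(x)=\pi xM_\alpha^2(x)/2$. Nicholson's integral \cite[\S13.73]{Wa}, valid for every real order, reads
\begin{equation}\label{Nich}
M_\alpha^2(x)=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh2\alpha t\,dt.
\end{equation}
Thus $P(x)/x$ decreases strictly to $0$. With $W(\sinh t)=\cosh2\alpha t/\cosh t$ we have
$$P(x)=\frac4\pi\int_0^\infty K_0(2u)W(u/x)\,du.$$
Differentiating and rescaling, we obtain
\begin{equation}\label{r}
r(x):=-\frac{xP'(x)}{P(x)}=\frac{\int_0^\infty K_0(2xu)\psi(u)W(u)\,du}{\int_0^\infty K_0(2xu)W(u)\,du},
\end{equation}
where $\psi(u)=uW'(u)/W(u)$, that is,
$$\psi(\sinh t)=\tanh t\,(2\alpha\tanh2\alpha t-\tanh t).$$
In particular, $r$ is bounded and has the sign of $\alpha-1/2$.

\begin{lemma}\label{mod}
If $\alpha>1/2$, then $0<r(x)<2\alpha-1$ and $r$ is strictly decreasing on $(0,\infty)$.
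\end{lemma}

\begin{proof}
Let $Q=J_\alpha J_{\alpha-1}+Y_\alpha Y_{\alpha-1}$. The recurrence formulas give
$$2xQ=(2\alpha-1-r)M_\alpha^2,\qquad (xQ)'=x\big(M_{\alpha-1}^2-M_\alpha^2\big).$$
By the first, $xQ\to0$ as $x\to\infty$. By the second and \eqref{Nich}, $xQ$ is strictly decreasing, because $|\alpha-1|<\alpha$. Hence $Q>0$, which means $r<2\alpha-1$.

Fix $x_0>0$ and put $r_0=r(x_0)$. In terms of $v=\tanh t$,
$$\frac{\psi(\sinh t)-r_0}{v}=2\alpha\tanh2\alpha t-v-\frac{r_0}v.$$
This is concave in $v\in(0,1)$, since the $v$-derivative of $\tanh2\alpha t$ is the decreasing function $2\alpha\cosh^2t/\cosh^22\alpha t$. Its limits at $0$ and $1$ are $-\infty$ and $2\alpha-1-r_0>0$. So $\psi-r_0$ changes sign exactly once, from negative to positive.

The function $L(y)=yK_0'(y)/K_0(y)$ satisfies $yL'=y^2-L^2<0$, as $K_1>K_0$. For $x>x_0$ the ratio $K_0(2xu)/K_0(2x_0u)$ is therefore strictly decreasing in $u$. Since $\int_0^\infty K_0(2x_0u)(\psi-r_0)W\,du=0$, it follows that $\int_0^\infty K_0(2xu)(\psi-r_0)W\,du<0$. By \eqref{r}, $r(x)<r_0$.
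\end{proof}

The phase $\theta(x)=\int_0^xdt/P(t)$ satisfies $J_\alpha=M_\alpha\sin\theta$ and $Y_\alpha=-M_\alpha\cos\theta$ (cf.\ \cite[\S10.18]{dlmf}). In view of $J_{-\alpha}=J_\alpha\cos\alpha\pi-Y_\alpha\sin\alpha\pi$, we have for all $\nu>-1$
\begin{equation}\label{phase}
\sqrt x\,J_\nu(x)=\sqrt{2P(x)/\pi}\,\sin\big(\theta(x)+\theta_0\big),\qquad\theta_0=\pi\max(-\nu,0).
\end{equation}
Consequently, for $m\ge1$ we have $\theta(j_m)=m\pi-\theta_0$, and
\begin{equation}\label{slope}
(-1)^mj_mJ_\nu'(j_m)=\sqrt{\frac{2j_m}{\pi P(j_m)}}\quad\text{is strictly increasing in $m$.}
\end{equation}

\section{Areas of arches and the sign pattern}

For $\gamma>-\nu-3/2$ put
$$U(x)=\int_0^xt^{\gamma+1/2}J_\nu(t)\,dt.$$
If $f=t^\gamma g\in\cM_\gamma$, then $g=\int_{[0,1)}\one_{(s,1)}\,dg(s)$, where the positive measure $dg$ has the mass $g(0+)$ at $0$. Fubini's theorem gives, for $x>0$,
\begin{equation}\label{layer}
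\bH_\nu(f)(x)=\frac{2^\nu\Gamma(\nu+1)}{x^{\gamma+\nu+3/2}}\int_{[0,1)}\big[U(x)-U(sx)\big]\,dg(s).
\end{equation}
The sign of $\sigma_m(f)$ is thus governed by
$$V_m(x)=(-1)^{m+1}\big[U(j_m)-U(x)\big],\qquad0\le x\le j_m.$$
This function is strictly monotone between consecutive points $j_i$. Its local minima are at the $j_i$ with $i\equiv m\pmod2$, and for such $i<m$
\begin{equation}\label{sum}
V_m(j_i)=D_i+D_{i+2}+\cdots+D_{m-2},\qquad D_k=(-1)^{k+1}\big[U(j_{k+2})-U(j_k)\big].
\end{equation}
Here $D_k$ is the area of the arch over $(j_{k+1},j_{k+2})$ minus that of the arch over $(j_k,j_{k+1})$.

Regard $h=\sqrt{2/\pi}\,x^\gamma P(x)^{3/2}$ as a function of $\theta>0$, and put $h=0$ for $\theta\le0$. By \eqref{phase}, for all $k\ge0$,
\begin{equation}\label{Delta}
D_k=\Delta(k\pi-\theta_0),\qquad\Delta(\tau)=\int_0^\pi\big[h(\tau+\varphi+\pi)-h(\tau+\varphi)\big]\sin\varphi\,d\varphi.
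\end{equation}
Since $dx/d\theta=P$, we have for $\theta>0$
\begin{equation}\label{hprime}
h'(\theta)=E\eta,\qquad E=\frac{hP}x,\qquad\eta=\gamma-\frac32\,r.
\end{equation}

\subsection{The case $|\nu|\le1/2$}\label{small}
Take $\gamma=0$. If $|\nu|<1/2$, then $\eta>0$, so all $D_k>0$ and $V_m>0$ on $[0,j_m)$. If $|\nu|=1/2$, then all $D_k\ge0$, so $V_m\ge0$, with equality possible only at the points $j_i$.

\subsection{The case $|\nu|>1/2$}
Put $\ell=0$ if $\nu>1/2$ and $\ell=1$ if $\nu<-1/2$. By Lemma \ref{mod}, \eqref{Delta} and \eqref{hprime}, for $k\ge\ell$,
\begin{equation}\label{ends}
D_k<0\quad\text{if }\gamma\le0,\qquad D_k>0\quad\text{if }\gamma\ge3|\nu|-3/2.
\end{equation}
Moreover,
\begin{equation}\label{D0}
D_0>0\quad\text{if }\nu<-1/2\text{ and }\gamma\ge0.
\end{equation}
Indeed, $-\int_0^{j_2}(t/j_1)^{\gamma+1/2}J_\nu(t)\,dt$ increases with $\gamma$, and for $\gamma=\nu+1/2<0$ we have $D_0=-j_2^{\nu+1}J_{\nu+1}(j_2)>0$.

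The next lemma deals with the exponents not covered by \eqref{ends}.

\begin{lemma}\label{key}
If $\eta$ has a zero, then there is $b>0$ such that $e^{b\tau}\Delta(\tau)$ is strictly increasing for $\tau\ge0$. In particular, $D_{k+1}>e^{-b\pi}D_k$ for all $k\ge\ell$.
\end{lemma}

\begin{proof}
By Lemma \ref{mod}, $\eta$ is strictly increasing. Let it vanish at $\theta=\theta_1$, and consider
$$\omega=\frac{d\log E}{d\theta}=\frac Px\,(\eta-1-r).$$
The factor $P/x$ is positive and decreasing, while $\eta-1-r$ is strictly increasing and is negative at $\theta_1$. So $\omega$ is negative and strictly increasing on an initial interval containing $\theta_1$, and nonnegative beyond it. With $b=-\omega(\theta_1)$, it follows that $e^{b\theta}E$ decreases for $\theta<\theta_1$, where $\eta<0$, and increases for $\theta>\theta_1$, where $\eta>0$. Hence $e^{b\theta}h'(\theta)=e^{b\theta}E\eta$ is strictly increasing on $(0,\infty)$.

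An integration by parts gives
$$e^{b\tau}\Delta(\tau)=\int_0^{2\pi}e^{b(\tau+\varphi)}h'(\tau+\varphi)\,e^{-b\varphi}(1-\cos\varphi)\,d\varphi,$$
which proves the lemma. There is no boundary term even for $\tau=0$: near $0$ the function $h$ is monotone and $\theta h(\theta)$ is integrable, so that $\theta^2h(\theta)\to0$.
\end{proof}

We shall use the following observation twice.
\begin{itemize}
\item[(O)] \emph{Suppose that $D_k\ge0$ implies $D_{k+1}>0$ for $i\le k<m-2$, and that $D_i+D_{i+2}+\cdots+D_{m-2}\ge0$. Then every non-empty sum obtained by deleting one or more initial terms is positive.}
\end{itemize}
In fact, either all deleted terms are negative or all remaining terms are positive.

\begin{proposition}\label{roots}
Let $|\nu|>1/2$ and $n\ge1$. The function
$$S_n(\gamma)=(-1)^{\ell+1}\int_{j_\ell}^{j_{\ell+2n}}t^{\gamma+1/2}J_\nu(t)\,dt$$
has a unique positive zero $\gamma_n$. It is negative on $[0,\gamma_n)$ and positive on $(\gamma_n,\infty)$, and $\gamma_1>\gamma_2>\cdots\to0$. For $\gamma=\gamma_n$ and $m\ge\ell+2n$ we have $V_m>0$ on $[0,j_m)$, with the single exception $V_{\ell+2n}(j_\ell)=0$.
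\end{proposition}

\begin{proof}
Put $N=\ell+2n$, so that $S_n=D_\ell+D_{\ell+2}+\cdots+D_{N-2}$. By \eqref{ends}, $S_n(0)<0$ and $S_n$ has a positive zero. Let $\gamma$ be any such zero. Then $h$ is not strictly monotone on $(0,\infty)$, so Lemma \ref{key} applies. It shows that $D_k\ge0$ implies $D_{k+1}>0$ for $k\ge\ell$. Some term of $S_n$ is nonnegative, whence $D_k>0$ for $k\ge N-1$. The lemma also gives
$$D_{\ell+1}+D_{\ell+3}+\cdots+D_{N-1}>e^{-b\pi}S_n(\gamma)=0.$$
Thus the sum \eqref{sum} which starts at $i\in\{\ell,\ell+1\}$ is zero for $m=N$ and positive for $m>N$. The sums which start later are positive by (O). If $\ell=1$, the sum starting at $i=0$ is then positive by \eqref{D0}. This proves the assertion on $V_m$.

For $\gamma'>\gamma$, apply \eqref{layer} to $f=t^{\gamma'}\one_{(j_\ell/j_N,1)}\in\cM_\gamma$. Since $dg$ is not a point mass, $\sigma_N(f)>0$, that is, $S_n(\gamma')>0$. So the zero is unique and $S_n$ has the stated signs. Next, $S_{n+1}(\gamma_n)=D_N>0$ gives $\gamma_{n+1}<\gamma_n$. Finally, for fixed $\gamma>0$ Hankel's formula gives $(-1)^{m+1}U(j_m)\sim\sqrt{2/\pi}\,j_m^\gamma$. Hence $S_n(\gamma)\to\infty$ as $n\to\infty$, and so $\gamma_n\to0$.
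\end{proof}

In particular, \eqref{star} does define $\gamma^*(\nu)=\gamma_1$.

\section{Zeros of Hankel transforms}

For $f\in\cM_\gamma$, the function $F=\bH_\nu(f)$ is real, even and positive on the imaginary axis, so its non-real zeros occur in groups of four. It is also of exponential type. If its zeros $\pm\zeta_k$ are all real, Hadamard's theorem gives
\begin{equation}\label{prod}
F(z)=F(0)\prod_k\big(1-z^2/\zeta_k^2\big),
\end{equation}
and $F$ belongs to the Laguerre-P\'olya class $\mathcal{LP}$.

\subsection{Real zeros}
Our main result is the following.

\begin{theorem}\label{main}
For $\nu>-1$ and $\gamma\in\R$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\gamma\ge\gamma^*(\nu)$.
\item[\rm(b)] $\sigma_m(f)\ge0$ for all $f\in\cM_\gamma$ and $m\ge1$.
\item[\rm(c)] For all $f\in\cM_\gamma$, $\bH_\nu(f)$ has only real zeros, that is, $\bH_\nu(f)\in\mathcal{LP}$.
\end{itemize}
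Moreover, $\bH_\nu(f)$ has the interlacing property for every $f\in\cM_{\gamma^*(\nu)}$, unless
\begin{itemize}
\item[\rm(i)] $|\nu|=1/2$ and $f$ is a step function with finitely many jumps, all at rational points, or
\item[\rm(ii)] $|\nu|>1/2$ and $f$ is a constant multiple of $t^{\gamma^*(\nu)}\one_{(j_\ell/j_{\ell+2},\,1)}$, in which case $j_{\ell+2}$ is a double zero.
\end{itemize}
Neither exception occurs in $\cM_\gamma$ when $\gamma>\gamma^*(\nu)$.
\end{theorem}

\begin{proof}
{\bf 1.} Let $\gamma=\gamma^*(\nu)$. By section \ref{small}, Proposition \ref{roots} with $n=1$, and \eqref{D0}, we have $V_m\ge0$ for all $m$, the case $m=1$ being trivial. Hence \eqref{layer} gives (b), and Lemma \ref{count} with $N=1$ gives (c). As the classes are nested, (a) implies (b) and (c).

If $\sigma_m(f)=0$ for some $m$, then $dg$ is carried by the set of $s\in[0,1)$ with $V_m(sj_m)=0$. This set is empty for $|\nu|<1/2$ and is a finite set of rationals for $|\nu|=1/2$. For $|\nu|>1/2$ it contains at most the point $j_\ell/j_{\ell+2}$. Outside (i) and (ii), therefore, all $\sigma_m(f)>0$ and Lemma \ref{count} gives the interlacing property.

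It remains to find, for each $\gamma<\gamma^*(\nu)$, a bounded $f\in\cM_\gamma$ whose transform has a non-real zero. This disproves (c). It also disproves (b), because the proof of Lemma \ref{count} applies to any bounded $f\in\cM_\gamma$.

\medskip
{\bf 2.} Let $|\nu|>1/2$ and $0\le\gamma\le\gamma^*(\nu)$. Put $j=j_{\ell+2}$, $s=j_\ell/j$ and
$$f=t^\gamma\one_{(s,1)},\qquad G(x)=U(x)-U(sx).$$
Then $G'(j)=0$ and $(-1)^\ell G(j)=-S_1(\gamma)$. By \eqref{slope},
$$(-1)^\ell j^2G''(j)=j^{\gamma+5/2}|J_\nu'(j)|-j_\ell^{\gamma+5/2}|J_\nu'(j_\ell)|>0,$$
where the second term is absent if $\ell=0$. For $\gamma=\gamma^*(\nu)$ we get the double zero in (ii). For $\gamma<\gamma^*(\nu)$ we get $G''(j)/G(j)>0$, so that $xG'/G$ has a positive derivative at $j$. If all zeros of $\bH_\nu(f)$ were real, \eqref{layer} and \eqref{prod} would give
$$\frac{xG'(x)}{G(x)}=\gamma+\nu+\frac32+\sum_k\frac{2x^2}{x^2-\zeta_k^2},$$
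which decreases between its poles on $(0,\infty)$. This is a contradiction.

\medskip
{\bf 3.} Let $\gamma<0$ and $\nu>-1$. For $0<s<1$ and $\operatorname{Re}z>0$, the transform of $t^\gamma\one_{(s,1)}$ has the same zeros as $G(z)=\int_{sz}^zt^{\gamma+1/2}J_\nu(t)\,dt$. Put $\chi=\nu\pi/2+\pi/4$. Integrating two terms of Hankel's expansion by parts, we find for any real $\gamma$
\begin{equation}\label{Gas}
G(z)=\sqrt{2/\pi}\,z^\gamma\big[\sin(z-\chi)-s^\gamma\sin(sz-\chi)+O(1/z)\big]
\end{equation}
as $\operatorname{Re}z\to\infty$ with $\im z$ bounded, locally uniformly in $s$.

Take $s=1/N$, where the integer $N\ge2$ is so large that $A=N^{-\gamma}>4$. With $w=e^{i\zeta/N}$, the equation $\sin(\zeta-\chi)=A\sin(\zeta/N-\chi)$ becomes
$$w^{2N}-Aw^{N+1}+Ae^{2i\chi}w^{N-1}-e^{2i\chi}=0.$$
By Newton's identities, the $(N-1)$st powers of the roots have the sum $(N-1)A>2N$. So some root has $|w|>1$, and it gives a non-real solution $\zeta_0$. By \eqref{Gas} and Hurwitz's theorem, $G$ has a non-real zero near $\zeta_0+2\pi Nk$ for every large integer $k$.
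\end{proof}

\begin{remark}
The threshold is the same if only strictly positive functions are admitted, as in \cite{CCP}. By Hurwitz's theorem, a non-real zero persists when a small multiple of $t^{\max(\gamma,0)}$ is added to $f$.
\end{remark}

\subsection{Non-real zeros}

\begin{theorem}\label{nonreal}
Let $\nu>-1$ and $\gamma<\gamma^*(\nu)$.
\begin{itemize}
\item[\rm(i)] If $\gamma\le0$, then $\bH_\nu(f)$ has infinitely many non-real zeros for some $f\in\cM_\gamma$.
\item[\rm(ii)] If $|\nu|>1/2$ and $\gamma_{n+1}\le\gamma<\gamma_n$, then $\bH_\nu(f)$ has at most $4n$ non-real zeros for every $f\in\cM_\gamma$. For $\nu>1/2$ and $f=t^\gamma$ it has exactly $4n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The case $\gamma<0$ was settled in stage 3 above. Let $\gamma=0$, so that $|\nu|>1/2$. For $R>0$, the set of $s\in(0,1)$ such that $\bH_\nu(\one_{(s,1)})$ has a non-real zero with $|z|>R$ is open. By Baire's theorem it suffices to prove that it is dense.

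Given $s_0\in(0,1)$, let $i\equiv m\pmod2$ tend to infinity so that $s=j_i/j_m\to s_0$. By \eqref{Gas},
$$\phi_m(\zeta):=(-1)^{m+1}G(j_m+\zeta)\longrightarrow\sqrt{2/\pi}\,(\cos\zeta-\cos s_0\zeta)$$
locally uniformly. Hence, in a fixed small disc about $0$ and for large $m$, $\phi_m$ has two zeros and is concave on the real diameter. But $\phi_m'(0)=0$, and $\phi_m(0)=V_m(j_i)<0$ by \eqref{sum} and \eqref{ends}. So the two zeros are not real.

(ii) Since $f\in\cM_{\gamma_{n+1}}$, Proposition \ref{roots} and \eqref{layer} give $\sigma_m(f)\ge0$ for $m\ge N=\ell+2n+2$. By Lemma \ref{count} there are at most $4n+2+2\ell$ zeros in $\Omega_N$. If $\ell=1$, at least two of them are real, because \eqref{D0} gives $\bH_\nu(f)(j_2)<0<\bH_\nu(f)(0)$. The number of non-real zeros is a multiple of four, so it is at most $4n$.

Now let $\nu>1/2$ and $F=\bH_\nu(t^\gamma)$. An integration by parts gives
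$$2(\nu+1)F=\bJ_{\nu+1}+(\nu+1/2-\gamma)\,\bH_{\nu+1}(t^{\gamma-1}).$$
For integrable $u$, the quantity $|z|^{\nu+3/2}e^{-|\im z|}|\bH_{\nu+1}(u)(z)|$ tends to $0$ as $|z|\to\infty$. Indeed, by \eqref{bd} it is at most $C\|u\|_1$, and it tends to $0$ for $u=t^{\nu+3/2}\one_{(0,a)}$, whose transform is a multiple of $\bJ_{\nu+2}(az)$. These functions span a dense subspace of $L^1$.

By \eqref{bd} with $\mu=\nu+1$ and Rouch\'e's theorem, for large $K$ the function $F$ has as many zeros in $|z|<j_K$ as $\bJ_{\nu+1}$, namely $2K-2$. Its positive zeros are those of $U$. As $U(j_{2k})=-S_k(\gamma)>0$ for $1\le k\le n$, there are none in $(0,j_{2n+1}]$. By Rolle's theorem there are at most $K-2n-1$ in $(j_{2n+1},j_K)$. Thus at least $4n$ zeros are non-real.
\end{proof}

\section{The size of the optimal exponent}

Let $a_1=-2.33\ldots$, $a_2=-4.08\ldots$, $a_3=-5.52\ldots,\ \dots$ be the zeros of the Airy function. We need the following known facts, in which $\nu>1/2$.
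\begin{itemize}
\item $j_m>\nu-a_m(\nu/2)^{1/3}$, and for fixed $m$ the difference of the two sides tends to $0$ as $\nu\to\infty$ \cite{QW}.
\item $(\nu/2)^{1/3}J_\nu\big(\nu-(\nu/2)^{1/3}x\big)\to\Ai(x)$ locally uniformly as $\nu\to\infty$ \cite[10.19.8]{dlmf}, and $|J_\nu(t)|\le\nu^{-1/3}$ for $t>0$ \cite{La}.
\item $P(x)<x/\sqrt{x^2-\nu^2}$ for $x>\nu$ \cite[\S13.74]{Wa}.
\end{itemize}
The last fact and \eqref{slope} give, for $j=j_m$,
\begin{equation}\label{B}
\frac{1-\nu^2/j^2}{|J_\nu'(j)|}<\sqrt{\pi Z},\qquad\text{where}\quad Z=\frac{(j^2-\nu^2)^{3/2}}{2j^2}.
\end{equation}
From \eqref{ends} with $\gamma=-1/2$ and $\int_0^\infty J_\nu(t)\,dt=1$ we get
\begin{equation}\label{one}
\int_0^{j_{2k}}J_\nu(t)\,dt<1<\int_0^{j_{2k-1}}J_\nu(t)\,dt\qquad(k\ge1).
\end{equation}
Finally, multiplying Bessel's equation by $t^{p-2}$ and integrating, we find
\begin{equation}\label{rec}
\int_{j_i}^{j_m}t^pJ_\nu\,dt=\big[\nu^2-(p-1)^2\big]\int_{j_i}^{j_m}t^{p-2}J_\nu\,dt-\Big[t^pJ_\nu'(t)\Big]_{j_i}^{j_m}\qquad(p\ge2).
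\end{equation}

\begin{theorem}\label{size}
For $|\nu|>1/2$,
$$0<\gamma^*(\nu)<\min\Big(\sqrt{\nu^2+2}-\frac32,\ \ \frac35|\nu|^{2/3}+\frac52\Big).$$
As $\nu\to\infty$, $\gamma^*(\nu)\sim2^{1/3}\lambda^*\nu^{2/3}$, where $\lambda^*$ is the unique positive root of
$$\int_{a_2}^\infty e^{-\lambda x}\Ai(x)\,dx=0.$$
\end{theorem}

\begin{proof}
Let $\nu<-1/2$ and $\gamma=\gamma^*(|\nu|)$. The function $\Delta$ is the same for $\nu$ and $|\nu|$, and $\Delta(0)=0$. Lemma \ref{key} gives $S_1(\gamma)=\Delta(\pi-\theta_0)>0$, so $\gamma^*(\nu)<\gamma^*(|\nu|)$. We may therefore assume $\nu>1/2$. Put $j=j_2$ and $I(p)=\int_0^jt^pJ_\nu(t)\,dt$. Since $j_1^{-p}I(p)$ is strictly decreasing, $I(p)$ has the sign of $\gamma^*(\nu)+1/2-p$.

\medskip
{\bf 1.} Let $p=\sqrt{\nu^2+2}-1$, $b=(p-\nu+3)/2$ and $c=(p+\nu+3)/2$. The Lommel function $y(x)=\frac12x^{p+1}\,{}_1F_2(1;b,c;-x^2/4)$ solves $x^2y''+xy'+(x^2-\nu^2)y=x^{p+1}$, so that $I(p)=-jJ_\nu'(j)y(j)$. By \cite[Theorem 4.2]{CCY}, restated in \cite[Proposition 7.1]{CCP}, this ${}_1F_2$ function is positive for $x>0$ whenever $b>1$, $b+c>7/2$ and $(b-1)(c-1)\ge1/2$. These conditions hold here. Hence $I(p)<0$, which is the first bound.

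\medskip
{\bf 2.} Let $n\ge0$ be the largest integer with $2n\le\gamma^*(\nu)+1/2$. Then $I(0),I(2),\dots,I(2n)\ge0$, and \eqref{rec} gives $I(2k)\le\nu^2I(2k-2)-j^{2k}J_\nu'(j)$ for $1\le k\le n$. Dividing by $\nu^{2k}$, summing and using \eqref{one}, we get $J_\nu'(j)\sum_{k=1}^n(j/\nu)^{2k}<1$. By \eqref{B}, $(j/\nu)^{2n}<1+\sqrt{\pi Z}$. On the other hand,
$$2\pi=\theta(j)>\int_\nu^j\frac{x\sqrt{x^2-\nu^2}}{j^2}\,dx=\frac{2Z}3.$$
Thus $2n\log(j/\nu)<\log(1+\pi\sqrt3)<1.87$. Since $j/\nu>1+3.2\,\nu^{-2/3}$ and $1/\log(1+u)<1/u+1/2$ for $u>0$,
$$\gamma^*(\nu)<2n+\frac32<1.87\Big(\frac{\nu^{2/3}}{3.2}+\frac12\Big)+\frac32<\frac35\nu^{2/3}+\frac52.$$

\medskip
{\bf 3.} The function $\int_{a_2}^\infty e^{-\lambda(x-a_1)}\Ai(x)\,dx$ decreases strictly to $-\infty$ as $\lambda$ increases. It is positive at $\lambda=0$, since Sturm's comparison theorem gives $\Ai(a_1+u)>-\Ai(a_1-u)$ for $0<u<a_1-a_2$. So $\lambda^*$ is well defined. Put $L=(2\nu^2)^{1/3}$, fix $\lambda>0$ and substitute $t=\nu(1-x/L)$. As $(1-x/L)^{\lambda L}\le e^{-\lambda x}$, dominated convergence yields
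$$\nu^{-\lambda L}I(\lambda L)\longrightarrow\int_{a_2}^\infty e^{-\lambda x}\Ai(x)\,dx.$$
Taking $\lambda$ on either side of $\lambda^*$, we conclude that $\gamma^*(\nu)/L\to\lambda^*$.
\end{proof}

For orientation we record the approximate values $2^{1/3}\lambda^*\approx0.50$ and $\gamma^*(3/2)\approx0.26$. The exponent \eqref{old} equals $3$ at $\nu=3/2$.

\section{A condition independent of the order}

Since $\gamma^*(\nu)\to\infty$, no class $\cM_\gamma$ is admissible for all orders. A fixed singularity at $t=1$ removes this dependence. We do not claim that the exponents below are optimal, and we have not computed $\beta$.

\begin{theorem}\label{free}
There is an absolute constant $\beta\ge3/2$ with the following property. If $f\ge0$, $0<\int_0^1f(t)\,dt<\infty$ and $t^{-\beta}(1-t^2)^{3/4}f(t)$ is increasing, then $\bH_\nu(f)$ has the interlacing property for every $\nu>-1$.
\end{theorem}

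\begin{proof}
Such an $f$ lies in $\cM_\beta$, so Theorems \ref{main} and \ref{size} cover any bounded range of $\nu$ if $\beta$ is large. It thus suffices to treat large $\nu$, assuming that $f/w$ is increasing, where $w(t)=t^{3/2}(1-t^2)^{-3/4}$. By the argument for \eqref{layer} and by Lemma \ref{count}, we need only show that
\begin{equation}\label{tail}
(-1)^{m+1}\int_s^1w(t)\sqrt t\,J_\nu(j_mt)\,dt>0\qquad(0\le s<1,\ m\ge2).
\end{equation}

{\bf 1.} Fix $m$ and put $j=j_m$. Up to a constant factor, the amplitude $h$ is now $w(x/j)P(x)^{3/2}$. By Lemma \ref{mod}, its logarithm is strictly convex in $\log x$. By the mean value theorem, the areas of successive arches are twice the values of $h$ at successive points. Their differences therefore have the property that $D_k\ge0$ implies $D_{k+1}>0$. By (O), it suffices to prove \eqref{tail} for $s=j_i/j$, where $i\in\{0,1\}$ and $i\equiv m\pmod2$.

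Write
$$\Phi(v)=\frac v{(1-v)^{3/4}}=\sum_{k=1}^\infty w_kv^k,\qquad
T_k=\frac{(-1)^{m+1}}{j^{2k}|J_\nu'(j)|}\int_{j_i}^jt^{2k}J_\nu(t)\,dt.$$
Here $w_k>0$ and $w_k\sim k^{-1/4}/\Gamma(3/4)$. As $w(t)\sqrt t=\Phi(t^2)$, we must show that $\sum w_kT_k>0$. For $k>\nu/2$ we have $2k-1/2>\gamma^*(\nu)$ by Theorem \ref{size}, so $T_k\ge0$ by Theorem \ref{main}.

\medskip
{\bf 2.} Put $\rho=\nu^2/j^2$, $\delta=1-\rho$ and $R=\frac12\sqrt{j^2-\nu^2}$, so that $Z=R\delta$. For $1\le k\le\nu/2$, \eqref{rec} and \eqref{slope} give
$$T_k\ge1-s^{2k-1}+\rho_kT_{k-1},\qquad\rho_k=\frac{\nu^2-(2k-1)^2}{j^2}\in[0,\rho].$$
For large $\nu$ we also have $T_0\ge-1/|J_\nu'(j)|$. If $i=0$, this is \eqref{one}. If $i=1$, \eqref{one} gives $\int_{j_1}^jJ_\nu>\int_{j_1}^{j_2}J_\nu$. The latter integral tends to $\int_{a_2}^{a_1}\Ai$, which exceeds $-1$ because $|\Ai|<0.54$.

We iterate, using that $\rho_k$ decreases in $k$ and $1-\rho_k\le\delta(1+k^2/R^2)$. Together with \eqref{B}, this gives
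$$\delta T_k\ge\frac1{1+k^2/R^2}-\big(1+\sqrt{\pi Z}\big)\rho^k-\delta s\,\frac{s^{2k}-\rho^k}{s^2-\rho}.$$
The last term vanishes if $i=0$. If $i=1$ and $\nu$ is large, then $0<s^2-\rho<\delta/2$, because $m\ge3$ and $(j_1^2-\nu^2)/(j_3^2-\nu^2)\to a_1/a_3<1/2$. By the convexity of $\Phi$, in that case
$$\delta\,\frac{\Phi(s^2)-\Phi(\rho)}{s^2-\rho}\le2\big[\Phi(\rho+\delta/2)-\Phi(\rho)\big]\le2\big(2^{3/4}-\rho\big)\delta^{-3/4}.$$
Put $B=0$ if $i=0$ and $B=2(2^{3/4}-\rho)$ if $i=1$. Summing over $k$, we obtain
\begin{equation}\label{last}
\delta\sum_{k=1}^\infty w_kT_k\ge\sum_{k\le\nu/2}\frac{w_k}{1+k^2/R^2}-\delta^{-3/4}\Big[\rho\big(1+\sqrt{\pi Z}\big)+B\Big].
\end{equation}

{\bf 3.} Suppose that the right side of \eqref{last} is nonpositive along a sequence of pairs $(\nu,m)$ with $\nu\to\infty$. We may assume that $i$ is constant and that $\delta$ converges.

If the limit of $\delta$ is positive, then $R\ge c\nu$ and the sum on the right is at least $c'\nu^{3/4}$, with $c,c'>0$. The subtracted term is $O(1+\rho\sqrt j)=O(\sqrt\nu)$, a contradiction.

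If $\delta\to0$, then $R\to\infty$ and $R/\nu\to0$. The sum is then asymptotic to $CR^{3/4}$, where
$$C=\frac1{\Gamma(3/4)}\int_0^\infty\frac{u^{-1/4}\,du}{1+u^2}=\frac\pi{2\,\Gamma(3/4)\sin(3\pi/8)}>1.38.$$
Also $B<1.37$ eventually, and so eventually
\begin{equation}\label{contra}
1.38\le Z^{-3/4}\big(1+\sqrt{\pi Z}+B\big).
\end{equation}
Now $Z$ increases with $j$ and tends to $|a_m|^{3/2}$ for fixed $m$. Hence, for large $\nu$, we have $Z\ge8$ if $i=0$ and $Z\ge12$ if $i=1$. The right side of \eqref{contra} decreases in $Z$, so it is less than $1.27$ in the first case and less than $1.33$ in the second. This contradiction proves \eqref{tail} for all large $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} M. H. Annaby and S. R. Elsayed-Abdullah,
\emph{On the zeros of $q$-Hankel transform by using P\'olya-Hurwitz partial fraction method},
arXiv:2512.09002 (2025)

\bibitem{AS} R. Askey and J. Steinig,
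\emph{Some positive trigonometric sums},
Trans. Amer. Math. Soc. 187, 295--307 (1974)

\bibitem{CY} K. Castillo and S. Yakubovich,
\emph{A proof of Askey's convexity conjecture},
arXiv:2609.10209 (2026)

\bibitem{CCP} Y.-K. Cho, S.-Y. Chung and Y. W. Park,
\emph{Partial fraction expansions and zeros of Hankel transforms},
arXiv:2311.04385 (2023)

\bibitem{CCP2} Y.-K. Cho, S.-Y. Chung and Y. W. Park,
\emph{A sampling theorem of hypergeometric ${}_1F_2$ functions and the Laguerre-P\'olya class}
(2026); known to us only through \cite{CY}

\bibitem{CCY} Y.-K. Cho, S.-Y. Chung and H. Yun,
\emph{Rational extension of the Newton diagram for the positivity of ${}_1F_2$ hypergeometric functions and Askey-Szeg\"o problem},
Constr. Approx. 51, 49--72 (2020); correction (2026)

\bibitem{Hi} J. R. Higgins,
\emph{An interpolation series associated with the Bessel-Hankel transform},
J. London Math. Soc. 5, 707--714 (1972)

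\bibitem{La} L. J. Landau,
\emph{Bessel functions: monotonicity and bounds},
J. London Math. Soc. 61, 197--215 (2000)

\bibitem{LMS} L. Lorch, M. E. Muldoon and P. Szego,
\emph{Some monotonicity properties of Bessel functions},
SIAM J. Math. Anal. 4, 385--392 (1973)

\bibitem{LS} L. Lorch and P. Szego,
\emph{Higher monotonicity properties of certain Sturm-Liouville functions},
Acta Math. 109, 55--73 (1963)

\bibitem{Ma1} E. Makai,
\emph{An integral inequality satisfied by Bessel functions},
Acta Math. Acad. Sci. Hungar. 25, 387--390 (1974)

\bibitem{Ma2} E. Makai,
\emph{On zeros of Bessel functions},
Univ. Beograd Publ. Elektrotehn. Fak. Ser. Mat. Fiz., no. 602--633, 109--110 (1978)

\bibitem{dlmf} F. W. J. Olver et al., eds.,
\emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov/

\bibitem{P} G. P\'olya,
\emph{\"Uber die Nullstellen gewisser ganzer Funktionen},
Math. Z. 2, 352--383 (1918)

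\bibitem{QW} C. K. Qu and R. Wong,
\emph{``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$},
Trans. Amer. Math. Soc. 351, 2833--2859 (1999)

\bibitem{Wa} G. N. Watson,
\emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
Cambridge University Press (1944)

\end{thebibliography}
\end{document}
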